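# The Picard functor of an algebraic stack by projective methods

Claude

*Autonomous unpublished manuscript*

## Introduction

Invertible sheaves on a complete variety move in algebraic families, and their isomorphism classes are the points of a space. For a smooth curve, the neutral component of this space is the Jacobian. The purpose of this paper is to construct the corresponding space for a proper flat algebraic stack over an arbitrary base, by writing down its charts. The statement is the representability theorem of Brochard's thesis [Br1, Théorème 3.4.1]. Our contribution is the proof.

### The Picard functor

Grothendieck's construction of the Picard scheme [FGA] uses an ample sheaf. After a large twist an invertible sheaf has no higher cohomology, so its sections deform with it and can serve to parametrize it. Proper schemes over a field were treated by Murre [Mu]. Over a general base, Artin [Ar1, Ar2] replaced the construction by an existence criterion. One builds a formal versal deformation, makes it effective, algebraizes it by Artin approximation, and proves that versality is an open condition.

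### Algebraic stacks

For a proper flat stack, algebraicity of the Picard stack is due to Aoki [Ao] and Lieblich [Li]. Brochard [Br1, Br2] checked Artin's conditions directly on invertible sheaves and established the separation properties. The most economical form of this route that we know is Hall's [Ha1, Ha2]; see also [HR2]. All these proofs rest on a version of Artin's criterion, on Grothendieck's existence theorem for stacks [Ol], and on an obstruction theory.

### Charts without Artin's criterion?

We use none of these three ingredients. Beyond descent, limit arguments and the formalism of derived categories, our inputs are Serre's theorems on projective schemes and the finiteness of coherent cohomology on proper algebraic spaces. To our knowledge such a proof is new even for proper flat schemes over a general base.

The idea is as follows. We map a projective scheme $Y$ to the stack $\mathcal X$ so that an open subset of $Y$ is a flat cover. Let $L$ be invertible on $\mathcal X$. After a twist on $Y$, choose sections $s$ of $L$ and $t$ of $L^{-1}$. This is a formally smooth choice, provided inverse images are derived. In the product
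$$g(x,y)=s(x)\,t(y)\qquad\text{on } Y\times_{\mathcal X}Y$$
the sheaf $L$ cancels, so $g$ varies in a scheme of finite type that does not depend on $L$. Yet $g$ remembers $L$, through the cocycle $g(x,y)/g(y,y)=s(x)/s(y)$. One fibre product then gives a smooth chart.

Products of this kind are the Segre matrices of Anderson's construction of the Jacobian of a curve [An]. Together with Grothendieck's method, that is the closest precedent we know.

### Plan and main results

Section 1 constructs $Y$, Section 2 treats the diagonals, and Section 3 builds the charts and proves the main theorem.

**Theorem 3.4.2.** *Let $S$ be a scheme and $\mathcal X$ an algebraic $S$-stack that is proper, flat, of finite presentation and cohomologically flat in dimension zero. Then $\mathrm{Pic}_{\mathcal X/S}$ is an algebraic space, locally of finite presentation and locally separated over $S$.*

Section 4 is a complement. It recovers Brochard's theorem on the properness of $\mathrm{Pic}^0$ [Br1, Théorème 4.2.2] by a short classical argument. The appendix collects the standard facts on derived inverse images used from Section 2 on.

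### Conventions

Algebraic stacks are as in [LMB]. If $Z$ is a stack over a ring $R$ and $B$ is an $R$-algebra, we regard a quasi-coherent sheaf on $Z_B$ as a quasi-coherent sheaf on $Z$ with an action of $B$.

The Picard stack $\mathcal P$ assigns to an $S$-scheme $T$ the groupoid of invertible sheaves on $\mathcal X_T$. The Picard functor $\mathrm{Pic}_{\mathcal X/S}$ is the fppf sheaf associated with $T\mapsto \mathrm{Pic}(\mathcal X_T)$. A flat $\mathcal X$ is *cohomologically flat in dimension zero* if $\Gamma(T,\mathcal O)=\Gamma(\mathcal X_T,\mathcal O)$ for all $T$. *Locally separated* means that the diagonal is a quasi-compact immersion.

A morphism of functors on $R$-algebras, with values in sets or groupoids, is *formally smooth* if it has the lifting property for all surjections $B\to B/I$ with $I^2=0$. This property is stable under composition and base change.

A proper flat stack of finite presentation over a ring, together with an invertible sheaf on it, comes from data of the same kind over a finitely generated subring [Ry, Propositions B.2 and B.3]. We call this *noetherian reduction*.

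## 1. Projective covers

Olsson [Ol] showed that a proper stack is the image of a projective scheme. We need the flat locus of such a morphism to be surjective already. For smooth proper complex Deligne–Mumford stacks a result of this kind is due to Simpson [Si, Theorem 5.4]. Our argument borrows from Temkin [Te] the description of the local rings of a limit of compactifications.

### 1.1. Preliminaries

**Lemma 1.1.1.** *Let $K$ be a henselian local ring with algebraically closed residue field $k$. Let $V$ be a valuation ring of $k$ and put $O=K\times_kV$. If $Z$ is a proper algebraic stack over $O$, every $O$-morphism $\sigma:\operatorname{Spec}K\to Z$ extends to $\operatorname{Spec}O$.*

**Proof.** We first extend the $k$-point $z=\sigma|_k$ to $V$. Let $Z'\subset Z_V$ be its schematic image. It is flat over $V$, being torsion-free, and it surjects onto $\operatorname{Spec}V$ by properness. Its generic fibre has one point, because $Z_k$ is separated.

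An affine presentation of $Z'$ is faithfully flat and of finite type over $V$, hence of finite presentation [SP, 053E]. It therefore receives a morphism from a faithfully flat, locally quasi-finite $V$-scheme [EGA, IV 17.16.2]. Take a local ring of that scheme above the closed point and divide by a minimal prime. The result dominates $V$ and has fraction field $k$, so it is $V$. Thus $Z'$ has a $V$-point. Its generic point is isomorphic to $z$, since $k$ is algebraically closed.

Now let $\operatorname{Spec}D\to Z$ be a smooth presentation. The ring $V$ is strictly henselian, so our $V$-point lifts to a map $D\to V$. This gives a $k$-point of the smooth $K$-space $\operatorname{Spec}D\times_{Z,\sigma}\operatorname{Spec}K$, which lifts to a $K$-point by Hensel's lemma. The maps $D\to V$ and $D\to K$ agree in $k$, so they define the required map $D\to O$. ∎

### 1.2. A flat form of Chow's lemma

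**Theorem 1.2.1.** *Let $\mathcal X$ be a proper algebraic stack over a noetherian ring $R$. There exist a projective $R$-scheme $Y$, a morphism $\pi:Y\to\mathcal X$, and an open subset $U\subset Y$ that is faithfully flat over $\mathcal X$.*

**Proof.** Let $\operatorname{Spec}A\to\mathcal X$ be a smooth presentation. By repeatedly adjoining roots one obtains an extension $A\subset\bar A=\varinjlim A_i$, with each $A_i$ finite free over $A$, in which every monic polynomial splits. The local rings of $\bar A$ are henselian with algebraically closed residue fields [SP, 0DCR, 0DCS].

A *model* $\lambda$ consists of an index $i$ and a projective $R$-scheme $Y_\lambda$ containing $U_\lambda=\operatorname{Spec}A_i$ as the complement of an effective Cartier divisor. Write $\mu\ge\lambda$ if the index of $\mu$ is at least that of $\lambda$ and $U_\mu\to U_\lambda$ extends, necessarily uniquely, to $Y_\mu\to Y_\lambda$. The inverse image of $U_\lambda$ is then $U_\mu$, since $U_\mu$ is dense in it and finite over $U_\lambda$. Models form a directed system. Indeed, for large $i$, embed $\operatorname{Spec}A_i$ as a closed subscheme of $\mathbb A^m$ and take its schematic closure in $\mathbb P^m\times Y_\lambda\times Y_{\lambda'}$.

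We prove the following assertion. The theorem is the case $\Omega=Y_\lambda$, $Z=\mathcal X\times Y_\lambda$.

> Let $\Omega\subset Y_\lambda$ be open, let $Z\to\Omega$ be a proper algebraic stack, and let $\sigma$ be a section over $\Omega\cap U_\lambda$. For large $\mu$, the pullback of $\sigma$ extends to the inverse image $\Omega_\mu\subset Y_\mu$ of $\Omega$.

• *Extension at a point of the limit.* Let $y_\mu\in\Omega_\mu$, for $\mu\ge\lambda$, be compatible points. Put $O=\varinjlim\mathcal O_{Y_\mu,y_\mu}$. Let $h$ be an equation of the boundary at $y_\lambda$, and put $K=O[1/h]\supset O$.

Consider $a=b/h^m\in K$, with $b\in\mathcal O_{Y_\mu,y_\mu}$. Extend $(b,h^m)$ to a coherent ideal on $Y_\mu$ that is trivial on $U_\mu$. Its blow-up is a model. So $(b,h^m)O$ is principal, and is generated by $b$ or by $h^m$. Hence either $a\in O$, or $a$ has an inverse lying in $O$.

It follows that every non-unit of $K$ lies in the maximal ideal of $O$. Thus $K$ is local, the image $V$ of $O$ in the residue field $k$ of $K$ is a valuation ring of $k$, and $O=K\times_kV$. The local rings of $\mathcal O_{Y_\mu,y_\mu}[1/h]$ are local rings of $U_\mu$, so $K$ is a local ring of $\bar A$. By Lemma 1.1.1, $\sigma$ extends to $\operatorname{Spec}O$. By finite presentation it extends to a neighbourhood of $y_\mu$ for some $\mu$.

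• *Local extension.* Let $F_\mu\subset\Omega_\mu$ be the closed set of points near which $\sigma$ does not extend. We have shown that $\varprojlim F_\mu=\emptyset$. For the constructible topology the $F_\mu$ form an inverse system of compact Hausdorff spaces, so one of them is empty. We obtain a finite open cover of some $\Omega_\mu$, with an extension $\sigma_j$ of $\sigma$ on each member.

• *Gluing.* If $Z$ is an algebraic space, the $\sigma_j$ glue, because $Z$ is separated and $U_\mu$ is schematically dense. In general, apply this case to the proper algebraic spaces $\mathrm{Isom}(\sigma_j,\sigma_{j'})$ over the overlaps. After enlarging $\mu$, the isomorphisms given over $U_\mu$ extend. They satisfy the cocycle condition by schematic density, so the $\sigma_j$ glue. ∎

**Notation 1.2.2.** We put $Y_1=Y\times_{\mathcal X}Y$ and $Y_2=Y\times_{\mathcal X}Y\times_{\mathcal X}Y$. These are proper algebraic spaces over $R$. The open subspaces $U_1$ and $U_2$, defined in the same way from $U$, are flat over $\mathcal X$.

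## 2. Separation properties

### 2.1. Preliminaries

Let $R$ be noetherian. Call a functor on $R$-algebras *coherent* if it has the form $B\mapsto H^0(K^\bullet\otimes_RB)$, with $K^\bullet$ a complex of finite free modules. The name is Auslander's, and the use of such functors in moduli theory is developed in [Ha1, Ha2]. Our examples come from (A.3).

**Lemma 2.1.1.** *Let $G$ be the equalizer of two morphisms, not necessarily additive, between coherent functors. Let $Z$ be a flat algebraic stack of finite type over $R$, let $\mathcal M$ be invertible on $Z$, and let $\theta:G(B)\to\Gamma(Z_B,\mathcal M_B)$ be natural in $B$.*

*Then there are a finitely generated $R$-algebra $C$, a morphism $\varphi:G\to\operatorname{Spec}C$, and a section $\gamma\in\Gamma(Z_C,\mathcal M_C)$ such that $\theta(g)=\varphi(g)^*\gamma$ for all $g$. Moreover, for some $B_0$ and some $g_0\in G(B_0)$, the homomorphism $\varphi(g_0):C\to B_0$ is injective.*

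**Proof.** Let $K$ and $K'$ be the two complexes. The $0$-cocycles $z$ of $K$ form an affine scheme of finite type. Apply the difference of the two morphisms to the universal cocycle, and represent the result by a cocycle $e(z)$ of $K'$. The equations
$$dz=0,\qquad e(z)=du\qquad (z\in K^0,\ u\in K'^{-1})$$
define an affine scheme $\operatorname{Spec}B_0$. The class $g_0\in G(B_0)$ of $z$ gives a surjection $\operatorname{Hom}(B_0,B)\to G(B)$ for every $B$.

Two points $(z,u)$ and $(z',u')$ have the same image exactly when $z-z'=dw$ for some $w$. Let $\operatorname{Spec}B_1$ be the scheme of such tuples $(z,u,z',u',w)$. Then $G$ is the coequalizer of $\operatorname{Spec}B_1\rightrightarrows\operatorname{Spec}B_0$ in the category of functors. It therefore maps to $\operatorname{Spec}\Lambda$, where $\Lambda$ is the equalizer of $B_0\rightrightarrows B_1$.

The functor $M\mapsto\Gamma(Z,\mathcal M\otimes_RM)$ is left exact, by flatness, and commutes with filtered colimits. So $\theta(g_0)$ is defined over $\Lambda$, and then over a finitely generated subalgebra $C\subset\Lambda$. ∎

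### 2.2. The diagonal of the Picard stack

The next result is known; see [EGA, III 7.7.6] for schemes and [Li, Ha1] for stacks. Here it follows from the preceding lemma.

**Proposition 2.2.1.** *Let $\mathcal X$ be proper, flat and of finite presentation over a ring $R$, and let $L$ be invertible on $\mathcal X$. The functor $\Gamma_L:B\mapsto\Gamma(\mathcal X_B,L_B)$ is an affine $R$-scheme of finite presentation. The diagonal of $\mathcal P$ is affine and of finite presentation.*

**Proof.** By noetherian reduction we may assume $R$ noetherian. Choose $Y$ as in Theorem 1.2.1. In the notation of the appendix, let $G(B)$ be the equalizer of
$$\mathbb H^0(Y,\mathcal O;L\otimes_RB)\rightrightarrows\mathbb H^0(Y_1,\mathcal O;L\otimes_RB).$$
Both functors are coherent by (A.3). Pullback gives $\iota:\Gamma_L\to G$. Restriction to $U$ followed by flat descent gives $\theta:G\to\Gamma_L$, and $\theta\iota=\mathrm{id}$.

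By Lemma 2.1.1, $\theta$ factors through an affine scheme of finite type. So $\Gamma_L$ is a retract of that scheme, that is, the closed subscheme fixed by an idempotent endomorphism.

Finally, $\mathrm{Isom}(\mathcal O,L)$ is the fibre over $1$ of the multiplication $\Gamma_L\times\Gamma_{L^{-1}}\to\Gamma_{\mathcal O}$. Since $\mathrm{Isom}(L_1,L_2)=\mathrm{Isom}(\mathcal O,L_1^{-1}\otimes L_2)$, the second assertion follows by applying this over every $R$-algebra. ∎

### 2.3. The diagonal of the Picard functor

**Proposition 2.3.1.** *Suppose in addition that $\mathcal X$ is cohomologically flat in dimension zero. Let $\Sigma\subset\operatorname{Spec}R$ be the subfunctor of those $T$ for which $L_T$ is trivial fppf-locally on $T$. Then $\Sigma$ is a quasi-compact subscheme, and $\mathrm{Isom}(\mathcal O,L)\to\Sigma$ is a $\mathbb G_m$-torsor.*

**Proof.** Let $Q$ be the conormal module of the zero section of $\Gamma_L$. It is finitely presented. Evaluating $\Gamma_L$ on the square-zero extensions $R\oplus M$ gives
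$$\Gamma(\mathcal X,L\otimes_RM)=\operatorname{Hom}_R(Q,M),$$
naturally in the module $M$.

If $L_B$ is trivial, cohomological flatness identifies the left side with $M$ for every $B$-module $M$. Hence $Q\otimes_RB\simeq B$. So $\Sigma$ lies in the subscheme, defined by Fitting ideals, over which $Q$ is invertible.

Working locally on that subscheme, we may assume $Q=R$. There is then a section $u$ of $L$ with $\Gamma(\mathcal X_B,L_B)=Bu$ for all $B$. Thus $L_B$ is trivial if and only if $u_B$ vanishes nowhere. This is an open condition on the base, because $\mathcal X$ is proper.

So $\Sigma$ is a subscheme, and $L$ is trivial Zariski-locally on it. The torsor assertion follows from $\mathrm{Aut}(\mathcal O)=\mathbb G_m$. Lastly, $\Sigma$ is quasi-compact, being the image of the affine scheme $\mathrm{Isom}(\mathcal O,L)$. ∎

## 3. Representability

In 3.1–3.3 the ring $R$ is noetherian and $\mathcal X$ is proper and flat over $R$. We fix $(Y,\pi,U)$ as in Theorem 1.2.1 and an invertible sheaf $\mathcal H$ on $Y$. For $F$ quasi-coherent on $\mathcal X$, put
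$$T^i(F)=H^i(Y,\mathcal H\otimes \mathrm L\pi^*F).$$
We derive $\pi^*$ because $Y$ need not be flat over $R$.

### 3.1. Acyclic invertible sheaves

An invertible sheaf $L$ on $\mathcal X_B$ is *acyclic* if $T^i(L)=0$ for all $i>0$. The usual base change argument applies to this notion.

**Lemma 3.1.1.** *Let $L$ be invertible on $\mathcal X_B$.*

*(a) If $L$ is acyclic, then for every $B$-algebra $B'$ the sheaf $L_{B'}$ is acyclic and $T^0(L_{B'})=T^0(L)\otimes_BB'$.*

*(b) If $I^2=0$ and $L_{B/I}$ is acyclic, then $L$ is acyclic.*

*(c) If $B$ is noetherian, there is an open subset $\Omega\subset\operatorname{Spec}B$ such that $L_{B'}$ is acyclic exactly when $\operatorname{Spec}B'$ maps into $\Omega$.*

**Proof.** Since $L$ is flat over $B$, the functors $M\mapsto T^i(L\otimes_BM)$ have long exact sequences. By (A.2) they commute with filtered colimits, and vanish for $i$ beyond a fixed bound. If the one of degree $j+1$ is zero, the one of degree $j$ is right exact, and so equals $T^j(L)\otimes_B-$. Descending induction gives:

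> (∗) If $T^j(L)=0$ for all $j>i$, then for every $M$ we have $T^j(L\otimes_B M)=0$ for $j>i$, and $T^i(L\otimes_B M)=T^i(L)\otimes_B M$.

This proves (a). For (b), apply (∗) over $B/I$ to the outer terms of
$$0\to L_{B/I}\otimes_{B/I}I\to L\to L_{B/I}\to0 .$$

For (c), the modules $T^i(L)$ are finite by (A.2), and their formation commutes with localization. Let $\Omega$ be the complement of their supports for $i>0$. If $\operatorname{Spec}B'$ maps into $\Omega$, then $L_{B'}$ is acyclic by (a).

Conversely, suppose that a point of $\operatorname{Spec}B'$, with residue field $k$, lies over $\mathfrak p\notin\Omega$. Take the largest $i>0$ with $T^i(L)_{\mathfrak p}\ne0$. By (∗) over $B_{\mathfrak p}$ and Nakayama's lemma, $T^i(L_k)\neq0$. By (a), $L_{B'}$ is not acyclic. ∎

### 3.2. Framed sheaves and their cocycles

A section of an invertible sheaf on $U_B$ is *covering* if its non-vanishing locus surjects onto $\mathcal X_B$. This condition is represented by an open subset of $\operatorname{Spec}B$, because $U_B\to\mathcal X_B$ is open and $\mathcal X_B\to\operatorname{Spec}B$ is closed. By (A.1), an element of $T^0(L)$ restricts to an ordinary section of $\mathcal H\otimes\pi^*L$ on $U_B$.

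**Definition 3.2.1.** A *framed sheaf* over $B$ is a triple $(L,s,t)$ such that:

- $L$ is invertible on $\mathcal X_B$, and both $L$ and $L^{-1}$ are acyclic;
- $s\in T^0(L)$ and $t\in T^0(L^{-1})$;
- the section $st$ of $\mathcal H^2$ on $U_B$ is covering.

We write $\widetilde{\mathcal P}(B)$ for the groupoid of framed sheaves.

**Lemma 3.2.2.** *The forgetful morphism $\widetilde{\mathcal P}\to\mathcal P$ is formally smooth.*

**Proof.** Let $I^2=0$, and suppose that $L_{B/I}$ is framed. By Lemma 3.1.1(b), $L$ and $L^{-1}$ are acyclic. By Lemma 3.1.1(a), $s$ and $t$ lift. The covering condition depends only on points. ∎

**Proposition 3.2.3.** *The forgetful morphism factors, up to isomorphism, as*
$$\widetilde{\mathcal P}\longrightarrow N\longrightarrow\mathcal P,$$
*where $N$ is an $R$-scheme of finite type. The corresponding sheaf $\mathcal L$ on $\mathcal X_N$ and its inverse are acyclic over every affine open subset of $N$.*

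**Proof.** We denote pullbacks along projections by means of variables $x,y,z$.

• *The product of the two sections.* Let $G(B)$ be the set of $g\in\mathbb H^0(Y_1,\mathcal H\boxtimes\mathcal H;\mathcal O_{\mathcal X}\otimes B)$ that satisfy
$$g(x,y)\,g(y,z)=g(x,z)\,g(y,y)\tag{1}$$
in $\mathbb H^0(Y_2,\mathcal H\boxtimes\mathcal H^2\boxtimes\mathcal H;\mathcal O_{\mathcal X}\otimes B)$. By (A.3), $G$ is an equalizer of morphisms between coherent functors.

Given a framed sheaf, use the products (A.1) for the commutative algebra $\bigoplus_{m\in\mathbb Z}L^m$, whose part of degree zero is $\mathcal O_{\mathcal X}\otimes B$, and put $g(x,y)=s(x)t(y)$. Both sides of (1) equal $s(x)s(y)t(y)t(z)$. This defines a morphism $\widetilde{\mathcal P}\to G$.

• *The parameter scheme.* Apply Lemma 2.1.1 to the restriction map from $G$ to sections of $\mathcal H\boxtimes\mathcal H$ on $U_1$. We obtain $\varphi:G\to\operatorname{Spec}C$ and a section $\gamma$ on $(U_1)_C$. It satisfies (1) on $(U_2)_C$: the equation holds after the injection $C\to B_0$, and $U_2$ is flat over $R$.

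Let $N_0\subset\operatorname{Spec}C$ be the open subset over which $\gamma(x,x)$ is covering. Let $U'\subset U_{N_0}$ be the non-vanishing locus of $\gamma(x,x)$. It is an fppf cover of $\mathcal X_{N_0}$. On its fibre square put
$$c(x,y)=\frac{\gamma(x,y)}{\gamma(y,y)}\ :\ \mathrm{pr}_1^*\mathcal H^{-1}\longrightarrow \mathrm{pr}_2^*\mathcal H^{-1}.$$
Then $c(x,x)=1$, and (1) gives $c(x,y)c(y,z)=c(x,z)$. So $c$ is a descent datum, and it descends $\mathcal H^{-1}$ to an invertible sheaf $\mathcal L$ on $\mathcal X_{N_0}$.

• *Recovering the sheaf.* Let $(L,s,t)$ be framed over $B$, and let $\nu=\varphi(g)$. Then $\nu^*\gamma=s(x)t(y)$, so $\nu$ lands in $N_0$ and $\nu^*c=s(x)/s(y)$. Hence $s:\mathcal H^{-1}\to\pi^*L$ is an isomorphism of descent data on $\nu^*U'$. It descends to an isomorphism $\nu^*\mathcal L\simeq L$, natural in $B$ and in $(L,s,t)$.

By Lemma 3.1.1(c), $\nu$ lands in the open subset $N\subset N_0$ over which $\mathcal L$ and $\mathcal L^{-1}$ are acyclic. ∎

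### 3.3. The charts

We have a functor $\widetilde{\mathcal P}$ that is formally smooth over $\mathcal P$ but need not be a scheme, and a scheme $N$ that need not be smooth over $\mathcal P$. The next construction combines the two.

**Proposition 3.3.1.** *There are an $R$-scheme $W$ of finite type and a smooth morphism $W\to\mathcal P$ whose image contains every invertible sheaf over a field that admits a framing.*

**Proof.** The functor $\widetilde N=\widetilde{\mathcal P}\times_{\mathcal P}N$ classifies points $\nu$ of $N$ together with a framing of $\nu^*\mathcal L$.

• *A scheme covering $\widetilde N$.* Cover $N$ by finitely many affine open subsets $\operatorname{Spec}D$. For each of them, the module
$$E=T^0(\mathcal L_D)\oplus T^0(\mathcal L_D^{-1})$$
is finite by (A.2). Choose a surjection $D^m\to E$. By Lemma 3.1.1(a), the pairs $(s,t)$ over a $D$-algebra $B$ are the elements of $E\otimes_DB$. So each point of $\mathbb A^m_D$ gives such a pair. Let $V$ be the disjoint union of the open subsets of these affine spaces where $st$ is covering.

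The morphism $V\to\widetilde N$ is surjective on points with values in a field. It is also formally smooth. Indeed, let $e\in E\otimes B$ and $\bar v\in(B/I)^m$ have the same image in $E\otimes B/I$. Lift $\bar v$ to $v\in B^m$. The image of $v$ differs from $e$ by an element of $I(E\otimes B)$, and we remove this difference by adding to $v$ a vector with entries in $I$.

• *The fibre product.* By Proposition 3.2.3 we have $\widetilde N=\widetilde{\mathcal P}\times_N(N\times_{\mathcal P}N)$. So the right-hand square below, in which $\Delta$ is the diagonal, is cartesian. Define $W$ by making the left-hand square cartesian.
$$\begin{array}{ccccc}
W&\longrightarrow&\widetilde{\mathcal P}&\longrightarrow&N\\
\downarrow&&\downarrow&&\ \ \downarrow{\scriptstyle\Delta}\\
V&\longrightarrow&\widetilde N&\longrightarrow&N\times_{\mathcal P}N
\end{array}$$

By Proposition 2.2.1, $N\times_{\mathcal P}N$ is a scheme of finite type. The outer rectangle shows that $W$ is one too. The left-hand square shows that $W\to\widetilde{\mathcal P}$ is formally smooth, and surjective on points with values in a field.

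By Lemma 3.2.2, $W\to\mathcal P$ is formally smooth. By Proposition 2.2.1 it is representable and of finite presentation. Hence it is smooth. ∎

### 3.4. The representability theorem

**Theorem 3.4.1.** *Let $\mathcal X$ be a proper flat algebraic stack of finite presentation over a scheme $S$. Then $\mathcal P$ is an algebraic stack, locally of finite presentation over $S$, with affine diagonal.*

**Proof.** By flat descent $\mathcal P$ is a stack, and its diagonal was treated in Proposition 2.2.1. The question is local on $S$, so by noetherian reduction we may assume $S=\operatorname{Spec}R$ with $R$ noetherian.

Choose $(Y,\pi,U)$ as in Theorem 1.2.1, with an ample sheaf $\mathcal O(1)$ on $Y$. Let $W_{r,n}\to\mathcal P$ be the chart that Proposition 3.3.1 attaches to the disjoint union of $r$ copies of $(Y,\pi,U)$ and to $\mathcal H=\mathcal O(n)$. It remains to show that these charts are jointly surjective.

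Let $L$ be invertible on $\mathcal X_k$, with $k$ a field over $R$. Choose $d$ so that $Y$ is covered by $d+1$ affine open subsets. The sheaves $\mathrm L_q\pi^*(L^{\pm1})$ are coherent on $Y_k$ by (A.2). By Serre's theorems, for large $n$, those with $0\le q\le d$ are globally generated and have no higher cohomology after twisting by $\mathcal O(n)$.

The spectral sequence of (A.2) then shows that $L^{\pm1}$ is acyclic and that the edge maps
$$T^0(L^{\pm1})\longrightarrow H^0\bigl(Y_k,\pi^*L^{\pm1}(n)\bigr)$$
are surjective. So we can choose $s_1,\dots,s_a\in T^0(L)$ and $t_1,\dots,t_b\in T^0(L^{-1})$ generating $\pi^*L(n)$ and $\pi^*L^{-1}(n)$ on $U_k$. Take $ab$ copies of $Y$, and put the pair $(s_i,t_j)$ on the copy indexed by $(i,j)$. This is a framing, so $L$ lies in the image of $W_{ab,n}$. ∎

**Theorem 3.4.2.** *Let $S$ be a scheme and $\mathcal X$ an algebraic $S$-stack that is proper, flat, of finite presentation and cohomologically flat in dimension zero. Then $P=\mathrm{Pic}_{\mathcal X/S}$ is an algebraic space, locally of finite presentation and locally separated over $S$.*

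**Proof.** We may assume $S$ affine. By Theorem 3.4.1 there is a smooth surjection $W\to\mathcal P$ from a scheme locally of finite presentation over $S$. The composite $W\to P$ is an epimorphism of fppf sheaves.

Let $L_1$ and $L_2$ be the two tautological sheaves over $W\times_SW$, and apply Proposition 2.3.1 to $L_1^{-1}\otimes L_2$. It shows that $W\times_PW\to W\times_SW$ is a quasi-compact immersion, and that $W\times_{\mathcal P}W\to W\times_PW$ is a $\mathbb G_m$-torsor. The projections from $W\times_{\mathcal P}W$ to $W$ are smooth, so those from $W\times_PW$ are smooth as well.

Thus $P$ is the quotient of $W$ by a smooth equivalence relation. Such a quotient is an algebraic space, by the usual slicing argument [SP, 04S6]. Local finite presentation and the assertion about the diagonal descend along the smooth covers $W\to P$ and $W\times_SW\to P\times_SP$. ∎

## 4. The neutral component of the Picard functor

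Over a field, the group $P$ of Theorem 3.4.2 is a separated scheme [Ar1, Lemma 4.2]. As for any group scheme locally of finite type, its neutral component $P^0$ is of finite type and commutes with field extensions.

In [Br1], properness of $P^0$ for normal $\mathcal X$ is deduced from Chevalley's structure theorem and the vanishing of $H^1(\mathcal X,\mathbb Z)$. One can instead extend invertible sheaves across the missing point of a curve. This is a local question on $\mathcal X$, so the argument for schemes carries over, and we claim no novelty for it.

### 4.1. Preliminaries

The following is a special case of the Ramanujam–Samuel theorem [EGA, IV 21.14.1]. We include a proof.

**Lemma 4.1.1.** *Let $k$ be algebraically closed, and let $A$ be a normal henselian noetherian local $k$-algebra with residue field $k$. Let $C$ be a smooth connected affine curve over $k$, and let $c\in C(k)$. A reflexive coherent sheaf $F$ on $C_A$ that is invertible at the generic point of the closed fibre is invertible at the point $c$ of that fibre.*

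**Proof.** The scheme $C_A$ is normal and integral. A section generating $F$ at the generic point of the closed fibre identifies $F$ with the sheaf of a Weil divisor, none of whose components contains that fibre. So it suffices to show that a prime divisor $D$ through $c$, not containing the closed fibre, is principal at $c$.

Such a $D$ dominates $\operatorname{Spec}A$, since otherwise it would be the full inverse image of a closed subset. It is quasi-finite over $A$ at $c$, so $A'=\mathcal O_{D,c}$ is finite over the henselian ring $A$.

Let $\tau$ be a function on $C$ with a simple zero at $c$. By Nakayama's lemma, $A'=A[\tau]$. Since $A$ is normal, $A'=A[T]/(p)$, where $p$ is the minimal polynomial of $\tau$. Near $c$, the subscheme $p(\tau)=0$ of $C_A$ is étale over $A[T]/(p)$. It has $\operatorname{Spec}A'$ as a section, and this section is therefore open. So $p(\tau)$ is an equation of $D$ at $c$. ∎

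### 4.2. Properness

**Theorem 4.2.1.** *Let $\mathcal X$ be an algebraic stack over a field $k$ that is proper, geometrically normal and cohomologically flat in dimension zero. Then $\mathrm{Pic}^0_{\mathcal X/k}$ is proper.*

**Proof.** We may assume $k$ algebraically closed. Embed $P^0$ as a dense open subscheme of a proper scheme $\bar P$, and suppose $P^0\ne\bar P$. There are then a smooth connected affine curve $C$, a point $c\in C$, and a morphism $C\to\bar P$ that sends $C\setminus\{c\}$ into $P^0$ and $c$ outside it.

The generic point of $C$ lifts to the atlas $W$ after a finite field extension. Normalizing $C$ in this extension and shrinking it around a point above $c$, we may assume that $C\setminus\{c\}\to P^0$ comes from an invertible sheaf on $\mathcal X\times(C\setminus\{c\})$.

Extend this sheaf to a coherent sheaf on $\mathcal X\times C$ [LMB, 15.5], and let $F$ be its double dual. Apply Lemma 4.1.1 to the henselizations of a smooth presentation of $\mathcal X$ at its closed points. It shows that $F$ is invertible. So $C\setminus\{c\}\to P^0$ extends to a morphism $C\to P$, which lands in $P^0$ because $C$ is connected. Since $\bar P$ is separated, this contradicts the choice of $c$. ∎

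## Appendix. Derived inverse images

Let $R$ be noetherian and let $f:\mathcal X\to\operatorname{Spec}R$ be flat and of finite type. Let $\rho:Z\to\mathcal X$ be a morphism from an algebraic space proper over $R$, and let $\mathcal M$ be invertible on $Z$.

We use the derived inverse image $\mathrm L\rho^*$ on complexes with quasi-coherent cohomology [HR1, §1.3]. It is triangulated, symmetric monoidal and compatible with composition. For flat morphisms it is the ordinary inverse image. For $F$ quasi-coherent on $\mathcal X$, put
$$\mathbb H^i(Z,\mathcal M;F)=H^i(Z,\mathcal M\otimes\mathrm L\rho^*F).$$
Short exact sequences in $F$ give long exact sequences, and any ring acting on $F$ acts on these groups.

**(A.1) Pullbacks and products.** Classes pull back along morphisms of spaces over $\mathcal X$. On an open subspace of $Z$ that is flat over $\mathcal X$, a class of degree zero restricts to an ordinary section of $\mathcal M\otimes\rho^*F$.

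If $F$ is a commutative $\mathcal O_{\mathcal X}$-algebra, then $\mathrm L\rho^*F$ is a commutative monoid in the derived category. This gives associative and commutative products
$$\mathbb H^0(Z,\mathcal M;F)\times\mathbb H^0(Z,\mathcal M';F)\to\mathbb H^0(Z,\mathcal M\otimes\mathcal M';F),$$
compatible with pullback, restriction and homomorphisms of algebras.

**(A.2) Finiteness.** Suppose that $Z$ is a projective scheme covered by $d+1$ affine open subsets. There is a spectral sequence
$$E_2^{p,-q}=H^p(Z,\mathcal M\otimes\mathrm L_q\rho^*F)\ \Longrightarrow\ \mathbb H^{p-q}(Z,\mathcal M;F),\qquad 0\le p\le d,\ q\ge0 .$$
On compatible smooth affine charts $\operatorname{Spec}A'$ of $Z$ and $\operatorname{Spec}A$ of $\mathcal X$, the sheaf $\mathrm L_q\rho^*F$ is given by $\operatorname{Tor}^A_q(A',M)$, where $M$ is the module of sections of $F$. Hence $\mathbb H^i$ commutes with filtered colimits in $F$ and vanishes for $i>d$.

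If $B$ is noetherian and $F$ is coherent on $\mathcal X_B$, then $\mathrm L_q\rho^*F$ is coherent on $Z_B$. To see this, write $A'$ as a quotient of a polynomial ring $A[\underline x]$. Then
$$\operatorname{Tor}_q^A(A',M)=\operatorname{Tor}_q^{A[\underline x]}(A',M[\underline x]),$$
and a resolution of $A'$ by finite free $A[\underline x]$-modules shows that this is finite over $A'\otimes_RB$. Consequently each $\mathbb H^i(Z,\mathcal M;F)$ is a finite $B$-module.

**(A.3) Coherence.** If $L$ is invertible on $\mathcal X$, the functor $B\mapsto\mathbb H^0(Z,\mathcal M;L\otimes_RB)$ is coherent in the sense of 2.1.

Indeed, $L\otimes_RB=L\otimes\mathrm Lf^*B$ because $f$ is flat. The projection formula [SP, 08IN] identifies the functor with
$$B\longmapsto H^0\bigl(\mathrm R\Gamma(Z,\mathcal M\otimes\rho^*L)\otimes^{\mathrm L}_RB\bigr).$$
Since $Z$ is a proper algebraic space, the complex $\mathrm R\Gamma(Z,\mathcal M\otimes\rho^*L)$ is bounded with finite cohomology modules [Kn, IV.4.1]. It is therefore represented by a bounded above complex of finite free modules.
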